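\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{claimproof}{\par\noindent\ignorespaces}%
  {\hspace*{\fill}$\diamond$\par\vspace{2mm}}
\newcommand{\rc}{\mathit{rc}}

\title{\textbf{A short proof of the rainbow connection\\
bound for 2-connected graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph has rainbow connection number at most $k$ if its edges can
  be given $k$ colours so that between any two vertices there is a
  path with no repeated colour. Ekstein et al.\ and, independently, Li
  et al.\ showed that $\lceil n/2\rceil$ colours suffice for a
  2-connected graph of order $n$, which is best possible. We give a
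  short proof by an induction which removes either one odd ear or two
  even ears at a time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note concerns the rainbow connection number, a parameter due to
Chartrand et al.~\cite{CJMZ}. By a \emph{colouring} of a graph $G$ we
mean an arbitrary assignment of colours to its edges. A path or walk
is \emph{rainbow} if it repeats no colour, and the colouring is
\emph{rainbow-connecting} if any two vertices are the ends of a
rainbow path. The \emph{rainbow connection number} $\rc(G)$ is the
smallest number of colours in such a colouring.

Computing $\rc(G)$ is NP-hard~\cite{CFMY}, and much of the literature,
surveyed in~\cite{LSS}, is devoted to upper bounds. For 2-connected
graphs, the correct asymptotics were found by Caro et al.:

\begin{theorem}[\cite{CLRTY}]
  Every 2-connected graph $G$ of order $n$ has
  $\rc(G)\leq n/2+O(\sqrt n)$.
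\end{theorem}

Chandran, Mathew and Rajendraprasad~\cite{CMR} lowered this to
$\lceil n/2\rceil+1$. The sharp bound was obtained independently by Li
and Liu~\cite{LL}, whose result was published in~\cite{LLCMR}, and by
Ekstein et al.~\cite{EHK}. Our aim is to give it a simpler proof.

\begin{theorem}[\cite{EHK,LLCMR}]\label{t:main}
  Every 2-connected graph $G$ of order $n$ satisfies
  \begin{equation*}
    \rc(G)\leq\Bigl\lceil\frac n2\Bigr\rceil.
  \end{equation*}
\end{theorem}

Both earlier proofs build $G$ from ears. An odd ear costs one colour
for every two new vertices. An even ear costs half a colour too much,
so even ears have to share colours, and this becomes complicated when
one ear is attached to the interior of another. In~\cite{EHK}, it
leads to three types of double extension, a structural lemma for the
rest of the graph, a second invariant and a final recolouring.
In~\cite{LL}, the ears are chosen as long as possible, and cases are
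distinguished by the parities and relative position of the last two
ears, with a separate lemma for ears of length two.

The present proof differs in two respects. First, if the order is even
and no odd ear can be removed, we find two even ears which can be
removed \emph{simultaneously} (Section~\ref{sec:ears}). Thus an ear
never has to be paired with one attached to its interior. Second, we
carry a weaker invariant through the induction, and a single argument
shows that both kinds of step preserve it
(Section~\ref{sec:extending}). Theorem~\ref{t:main} is deduced in
Section~\ref{sec:proof}.

The colour patterns themselves are not new. The one for odd ears goes
back to~\cite{CLRTY}, and the one for even ears appears
in~\cite{CMR,EHK}. The idea of letting two even ears share a new
colour, and borrow an old colour missed by a path between their ends,
is used in both~\cite{EHK} and~\cite{LL}.

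We now set out our conventions. All graphs are finite and simple. A
path is \emph{odd} or \emph{even} according to its number of edges,
and a single vertex counts as a path. We write $xPy$ for the part of a
path $P$ between $x$ and $y$. An \emph{ear} of a graph $H$ is a path
which has two distinct ends in $H$, but no other vertex and no edge in
$H$. We use only the following textbook facts
(see~\cite[Chapter~5]{BM}):
\begin{itemize}
\item any two vertices of a 2-connected graph lie on a common cycle;
\item a 2-connected graph contains an ear of each of its proper
  2-connected subgraphs;
\item adding an ear or subdividing an edge preserves 2-connectedness.
\end{itemize}

In a coloured graph, a pair of vertices $x,y$ is \emph{blocked} if
every rainbow path from $x$ to $y$ contains all the colours of the
graph; in particular, $x\neq y$. A \emph{blocked square} consists of
two 2-element vertex sets $X,Y$ such that all four pairs $x\in X$,
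$y\in Y$ are blocked; such sets are necessarily disjoint. A colouring
of a graph of even order $n$ is \emph{good} if it uses exactly $n/2$
colours, is rainbow-connecting, and has no blocked square. The last
condition relaxes the requirement that each vertex lie in at most one
blocked pair, which defines the `safe' colourings of~\cite{EHK} and
the `noncomplete' colourings of~\cite{LL}.

\section{A lemma on ears}
\label{sec:ears}

All the structure we need is contained in the following lemma. It
resembles the two-ear theorem for matching covered graphs~\cite{LP} in
form, but is much easier.

\begin{lemma}\label{l:ears}
  Let $G$ be a 2-connected graph of even order which is not a cycle.
  Then $G$ has a 2-connected subgraph $H$ such that either
  \begin{enumerate}[\quad(i)]
  \item $G=H\cup P$, where $P$ is an odd ear of $H$, or
  \item $G=H\cup P\cup Q$, where $P$ and $Q$ are internally disjoint
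    even ears of $H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that (i) holds for no $H$. Let $G'$ be a maximal proper
  2-connected subgraph of $G$, and let $P$ be an ear of $G'$ in $G$,
  with ends $u$ and $v$. By maximality, $G=G'\cup P$. Hence $P$ is
  even and $G'$ has odd order. If $G'$ were a cycle, one of its two
  arcs between $u$ and $v$ would be odd. It would be an ear of the
  cycle formed by $P$ and the other arc, giving (i). So $G'$ is not a
  cycle.

  Take a cycle of $G'$ through $u$ and $v$, and extend it to a maximal
  proper 2-connected subgraph $H$ of $G'$. As before, $G'=H\cup Q$ for
  an ear $Q$ of $H$. Since $u,v\in V(H)$, the path $P$ is also an ear
  of $H$, internally disjoint from $Q$. Finally, $Q$ is an ear of the
  2-connected graph $H\cup P$, so it is even because (i) fails.
\end{proof}

In both cases the ears have an even number of internal vertices in
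total, so $H$ again has even order.

\section{Extending a good colouring}
\label{sec:extending}

Let $G$ and $H$ be related as in (i) or (ii) of Lemma~\ref{l:ears},
and fix a good colouring of $H$. Its colours will be called
\emph{old}. We first extend it to $G$, and then show that the
extension is good.

Write $P=p_0p_1\dots p_m$ and $k=\lfloor m/2\rfloor$. Starting from
$p_0$, colour the edges of $P$ with the first $m$ terms of
\begin{equation}\label{eq:pattern}
  a_1,\dots,a_k,\ \gamma,\ a_1,\dots,a_k,
\end{equation}
where $a_1,\dots,a_k$ are distinct new colours and $\gamma$ is old. In
case (i), $\gamma$ and the direction of $P$ are arbitrary, and $k=0$
is allowed.

In case (ii), they are chosen as follows. Let $R$ be a shortest
rainbow path in $H$ from an end of $P$ to an end of $Q$. As $H$ has no
blocked square, $R$ misses an old colour, and we take this to be
$\gamma$. Label $P=p_0\dots p_{2k}$ and $Q=q_0\dots q_{2\ell}$ so that
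$R$ runs from $p_0$ to $q_{2\ell}$. Then
\begin{equation}\label{eq:ends}
  p_0\neq q_0,
\end{equation}
since otherwise $R$ would be a single vertex, giving
$q_{2\ell}=p_0=q_0$. Starting from $q_0$, colour $Q$ by the same rule
as $P$, that is, with
\begin{equation*}
  b_1,\dots,b_\ell,\ \gamma,\ b_1,\dots,b_{\ell-1},
\end{equation*}
where $b_1,\dots,b_{\ell-1}$ are further distinct new colours and
$b_\ell=a_k$.

Let $N$ be the set of new colours. Its size is $k$ in case (i) and
$k+\ell-1$ in case (ii), which is in either case half the number of
vertices added to $H$.

\begin{lemma}\label{l:extend}
  The resulting colouring of $G$ is good.
\end{lemma}

\begin{proof}
  Each ear has exactly one edge of colour $\gamma$. The \emph{tail} of
  a vertex $x\notin V(H)$ is the path from $x$ to $H$ along its ear
  which avoids that edge. The tail of $x\in V(H)$ is $x$ alone. Let
  $f(x)$ be the end of the tail in $H$, and let $A(x)$ be the set of
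  colours on the tail. Every tail is rainbow, and $A(x)\subseteq N$.

  In case (ii), we call the pair of midpoints $\{p_k,q_\ell\}$
  \emph{exceptional}; in case (i), no pair is exceptional. The
  midpoints are joined by the path formed by $p_kPp_0$, $R$ and
  $q_{2\ell}Qq_\ell$. This path is rainbow, since $R$ misses $\gamma$
  and the other two parts are coloured $a_k,\dots,a_1$ and
  $b_{\ell-1},\dots,b_1,\gamma$. The only new colour common to $P$ and
  $Q$ is $a_k=b_\ell$, and it occurs only on the tails of the
  midpoints. So in both cases, two vertices whose tails share a colour
  either lie on the same ear or form the exceptional pair.

  \begin{claim}\label{cl:feet}
    If $x\neq y$ and $A(x)=A(y)$, then $f(x)\neq f(y)$.
  \end{claim}
  \begin{claimproof}
    If the two sets are empty, then $f(x)=x$ and $f(y)=y$. For the
    exceptional pair, the claim is~\eqref{eq:ends}. Otherwise $x$ and
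    $y$ lie on the same ear and have tails of equal length, so these
    tails lead to different ends of the ear.
  \end{claimproof}

  \begin{claim}\label{cl:paths}
    Every non-exceptional pair $x,y$ is joined by a rainbow path. If
    such a pair is blocked in $G$, then $A(y)=N\setminus A(x)$ and the
    pair $f(x),f(y)$ is blocked in $H$.
  \end{claim}
  \begin{claimproof}
    Suppose first that $A(x)\cap A(y)=\emptyset$. Any rainbow path $S$
    from $f(x)$ to $f(y)$ in $H$ combines with the two tails into a
    rainbow walk, which contains a rainbow path from $x$ to $y$. If
    $x,y$ is blocked, this walk contains all the colours. Hence the
    tails contain all the new colours, and every such $S$ contains all
    the old ones.

    Otherwise $x$ and $y$ lie on the same ear. As the ears are
    coloured by the same rule, we may take $x=p_i$ and $y=p_j$ with
    $i\leq j$. If $j-i>k$, then $i\leq k<j$, and the sets
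    $A(x)=\{a_1,\dots,a_i\}$ and $A(y)\subseteq\{a_{j-k},\dots,a_k\}$
    would be disjoint. So $xPy$ has at most $k$ edges.
    By~\eqref{eq:pattern}, it is rainbow and misses one of
    $a_1,\dots,a_k,\gamma$, so the pair is not blocked.
  \end{claimproof}

  We now know that the colouring is rainbow-connecting. Suppose that
  $\{x,x'\}$ and $\{y,y'\}$ form a blocked square. If one of its four
  pairs, say $x,y$, were exceptional, then $a_k$ would lie in neither
  $A(x')$ nor $A(y')$, contrary to Claim~\ref{cl:paths}. Thus
  Claim~\ref{cl:paths} applies to all four pairs. It gives
  $A(x)=N\setminus A(y)=A(x')$, so $f(x)\neq f(x')$ by
  Claim~\ref{cl:feet}, and likewise $f(y)\neq f(y')$. By
  Claim~\ref{cl:paths} again, $\{f(x),f(x')\}$ and $\{f(y),f(y')\}$
  form a blocked square in $H$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{sec:proof}

We show, by induction on the number of edges, that every 2-connected
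graph $G$ of even order $n=2h$ has a good colouring. If $G$ is a
cycle, colour its edges $1,\dots,h,1,\dots,h$ in cyclic order. Every
path with at most $h$ edges is then rainbow. So the colouring is
rainbow-connecting, and since only antipodal pairs are blocked, there
is no blocked square. If $G$ is not a cycle, the subgraph $H$ given by
Lemma~\ref{l:ears} has a good colouring by induction, and hence so
does $G$ by Lemma~\ref{l:extend}. This proves the theorem for even
$n$.

If $n$ is odd, subdivide an edge $uv$ of $G$ by a new vertex $w$. The
resulting 2-connected graph has a rainbow-connecting colouring with
$(n+1)/2$ colours. Transfer it to $G$, giving $uv$ the colour of $uw$.
A rainbow path between two vertices of $G$ stays rainbow when its
segment $uwv$, if present, is replaced by $uv$. Therefore
$\rc(G)\leq(n+1)/2$. \qed

\section{Sharpness and higher connectivity}
\label{sec:higher}

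The cycle $C_n$ attains the bound of Theorem~\ref{t:main} for every
$n\geq4$~\cite{CJMZ}. We recall the reason. For even $n$, its diameter
is $n/2$. For $n=2h+1\geq5$, suppose that $h$ colours suffice. Then
every path with $h$ edges is rainbow, because the other path between
its ends is too long. Two edges of the same colour are therefore at
least $h$ positions apart in either direction. Some colour occurs
three times, so $3h\leq 2h+1$, which is false.

The following question is raised in both~\cite{EHK} and~\cite{LLCMR}.
Theorem~\ref{t:main} answers it for $k=2$, but our argument gives
nothing further for $k\geq3$.

\begin{problem}[\cite{EHK,LLCMR}]
  For fixed $k$, do the $k$-connected graphs $G$ of order $n$ satisfy
  $\rc(G)\leq n/k+O(1)$?
\end{problem}

\end{document}
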